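\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm, cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\LCEPP}{\ensuremath{\mathrm{LCE}_{\mathit{PP}}}}
\newcommand{\LCEPT}{\ensuremath{\mathrm{LCE}_{\mathit{PT}}}}

\begin{document}
\title{Longest Common Extensions in Trees by Repeated Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A longest common extension (LCE) query in a labeled, rooted tree asks how far a downward path agrees with a second path (path-path LCE) or with a subtree (path-tree LCE). Bille, Gawrychowski, G{\o}rtz, Landau, and Weimann showed that, after linear preprocessing of a tree with $n$ nodes, these queries can be answered in $O(\log^* n)$ and $O((\log\log n)^2)$ time, respectively.

We give short proofs of both theorems from a single recursion. Short queries are answered from tables, and long queries are passed to a smaller forest, in which we can afford larger tables. The construction is deterministic. It needs no suffix trees and no separate phase for reducing the space. With one more lemma and a randomized construction, the same recursion answers path-tree queries in $O(\log\log n)$ time and linear space, which matches the known lower bound.
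\end{abstract}

\section{Introduction}
The \emph{longest common extension} (LCE) of two positions in a string is the length of the longest common prefix of the suffixes that begin there. After linear preprocessing, any LCE can be found in constant time~\cite{Gusfield}. Bille, Gawrychowski, G{\o}rtz, Landau, and Weimann~\cite{BGGLW} extended the problem to downward paths in a tree. The difficulty is that a tree with $n$ nodes can spell $\Theta(n^2)$ different strings on its node-to-leaf paths, so we cannot index all of them as we do the suffixes of a string. In this paper we simplify the data structures of~\cite{BGGLW} for their two main queries, which we now recall.

\paragraph{Tree LCE Problems.}
Let $T$ be a rooted tree with $n$ nodes and one character on each edge. Following~\cite{BGGLW}, we assume that the edges from a node to its children have distinct labels. A \emph{path} always leads from a node down to one of its descendants and is specified by these two endpoints. Its \emph{string} is the sequence of its labels, read from the top, and two paths \emph{match} if their strings are equal. For paths $P,Q$ and a node $v$, the queries are:
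\begin{itemize}
\item $\LCEPP(P,Q)$ (path-path LCE): find the longest prefix of $Q$ that matches a prefix of $P$.
\item $\LCEPT(P,v)$ (path-tree LCE): find the longest path starting at $v$ that matches a prefix of $P$.
\end{itemize}
The model is that of~\cite{BGGLW}: a word RAM with $\Theta(\log n)$-bit words, and labels that can be sorted in linear time.

\paragraph{Our Results.}
We reprove Theorems~1 and~2 of~\cite{BGGLW}. With $O(n)$ space and $O(n)$ deterministic construction time, we answer path-path queries in $O(\log^* n)$ time (Theorem~\ref{thm:pp}) and path-tree queries in $O((\log\log n)^2)$ time (Theorem~\ref{thm:pt}). We then improve the latter query time to $O(\log\log n)$, with linear space and linear expected construction time (Theorem~\ref{thm:opt}). This is optimal, since $\Omega(\log\log n)$ time is necessary in $n\log^{O(1)} n$ space~\cite[Section~5.1]{BGGLW}. We are not aware of an earlier improvement, or a simpler proof, of either upper bound. We do not revisit the lower bounds or the tree-tree queries of~\cite{BGGLW}.

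The proofs in~\cite{BGGLW} have three stages. First, a lemma that shortens the query path is iterated on the whole tree, at a cost of $\Theta(n)$ space per iteration. Second, the tree is contracted once to recover linear space. Third, an additional structure handles the short paths left over by the contraction. The suffix tree of a tree supplies equality tests and names for paths throughout.

Our observation is that the contraction alone suffices if it is repeated with a growing parameter. A contraction with parameter $x$ shrinks the tree by a factor of $x/2$, and it requires only a solution for queries of length at most $x^2$. For path-path queries such a solution costs $O(\log x)$ per node. The space saved by one contraction therefore pays for the next one with parameter $2^x$, and we can take $x=4,16,65536,\ldots$ This removes both shortening lemmas, both third stages, and the suffix tree.

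Several ingredients are known, and we prove them again in the form that we need. The marking rule and the contracted forest in Lemma~\ref{lem:contract} come from~\cite{BGGLW}, as does the predecessor search among sorted paths in Lemma~\ref{lem:shortpt}. Lemma~\ref{lem:shortpp} is a truncated version of their Lemma~2, and rests on the doubling technique of Karp, Miller, and Rosenberg~\cite{KMR}. Recursion on a difference cover sample originates in suffix sorting~\cite{BK,KSB}, and Ferragina et al.~\cite{FLMM} use it to sort the upward paths of a tree. For strings, the split of a query into a short, a coarse, and another short query appears in Gawrychowski et al.~\cite{GKRW}. Finally, Lemma~\ref{lem:heavy} uses heavy paths in the manner of Cole, Gottlieb, and Lewenstein~\cite{CGL}.

\section{Preliminaries}
We work with rooted forests of $m\le n$ nodes whose labels are integers in $[1,m]$. Sorting the labels of $T$ brings it to this form. Logarithms are binary, and we tabulate $\lfloor\log i\rfloor$ for all $i\le n$. We write $|P|$ for the number of edges of a path $P$, and $P[i,j]$ for its subpath between the nodes at distances $i$ and $j$ from the top. A path is determined by its length and its bottom node, so there are at most $m$ paths of each length. To \emph{name} the paths of length $t$ is to store with each of them an integer in $[1,m]$, such that two paths get the same integer exactly when they match.

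The \emph{length} of a query is $|P|$. In a path-path query we may assume that $|P|=|Q|$, by truncating the longer path. The \emph{target} of a query is the path $Q$ or the subtree of $v$, according to its type. Each prefix of $P$ matches at most one path from the top of the target. Hence a query can be answered piecewise: after matching a prefix of $P$, we continue with the rest of $P$ and the part of the target below the node that we reached.

We use the following standard structures. Each takes linear space, and the first three can be built deterministically in linear time.
\begin{itemize}
\item \emph{Level ancestors}~\cite{BFC04}: find the ancestor of a node at a given depth in $O(1)$ time. We build this for every forest, so that any $P[i,j]$ is available in $O(1)$ time.
\item \emph{Range minima}~\cite{BFC00}: find the minimum of an interval of an array in $O(1)$ time.
\item \emph{Predecessor search}~\cite[Section~2.5]{FG}: in a sorted list of integers from $[0,U)$, locate the last one not exceeding a given integer in $O(\log\log U)$ time.
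\item \emph{Perfect hashing}~\cite{FKS}: look up a key in a static set in $O(1)$ worst-case time, after linear expected construction time. This is needed only in Section~\ref{sec:opt}.
\end{itemize}

Recall that in a lexicographically sorted list of strings, the length of the longest common prefix (lcp) of two entries is the minimum lcp of consecutive entries between them. In particular, among the entries of such a list, the largest lcp with a given string is attained by its predecessor or its successor.

\section{Contracting Trees with Difference Covers}
\label{sec:contract}
This section contains the recursive step, which is the same for both types of queries.

\begin{lemma}\label{lem:contract}
Let $F$ be a forest with $m$ nodes, let $x\ge2$ be an integer, and suppose that the paths of length $x^2$ are named. In $O(m+x)$ time we can build a forest $F'$ with at most $2m/x$ nodes, such that any query in $F$ reduces in $O(1)$ time to at most two queries of length at most $x^2$ in $F$ and at most one query in $F'$, all of the same type as the original.
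\end{lemma}

\begin{proof}
Put $t=x^2$. The \emph{low digit} of a node at depth $p$ is $p\bmod x$, and its \emph{high digit} is $\lfloor p/x\rfloor\bmod x$. Among the values $0,\ldots,x-1$, let $\alpha$ be the least frequent as a low digit and $\beta$ the least frequent as a high digit. Mark every node with low digit $\alpha$ or high digit $\beta$. This marks at most $2m/x$ nodes, and whether a node is marked depends only on its depth modulo $t$.

The nodes of $F'$ are the marked nodes. Each path of length $t$ between marked nodes becomes an edge of $F'$, labeled by its name, and we renumber the labels in use by $1,2,\ldots$ Thus the paths of $F'$ correspond to the paths of $F$ that start at a marked node and have length divisible by $t$, and the correspondence preserves matching. In particular, siblings in $F'$ again have distinct labels.

Consider a query of length more than $t$, as otherwise there is nothing to do. Let $P$ start at depth $p$ and the target at depth $q$, and compute
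\[
d_0=(\alpha-p)\bmod x,\qquad d_1=\bigl(\beta-\lfloor (q+d_0)/x\rfloor\bigr)\bmod x,\qquad d=d_0+xd_1<t.
\]
Nodes at depth $p+d$ have low digit $\alpha$, and nodes at depth $q+d$ have high digit $\beta$, so all of them are marked. We answer the query in three pieces.
\begin{enumerate}
\item Match $P[0,d]$ by a query in $F$. If it does not match entirely, we are done. Otherwise, we are at a marked node both in $P$ and in the target.
\item Cut the rest of $P$ into blocks of $t$ edges, leaving a remainder of fewer than $t$ edges. The blocks form a path in $F'$, so one query in $F'$ matches as many whole blocks as possible.
\item Either the next block does not match, or only the remainder is left. A query in $F$ on that block or remainder completes the answer. \qedhere
\end{enumerate}
\end{proof}

We apply the lemma repeatedly, with parameters $x_0,x_1,\ldots\ge4$ to be chosen later. Let $F_0=T$, and let $n_i$ be the number of nodes of $F_i$. \emph{Level $i$} consists of $F_i$, names for its paths of length $x_i^2$, and a structure for its \emph{short} queries, meaning those of length at most $x_i^2$. If $x_i^2\ge n_i$, then every query in $F_i$ is short and we stop. Otherwise, Lemma~\ref{lem:contract} with $x=x_i$ builds $F_{i+1}$ in $O(n_i)$ time, and
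\begin{equation}\label{eq:size}
n_{i+1}\le 2n_i/x_i\le n_i/2.
\end{equation}
Hence all contractions together take $O(n)$ time, and a query in $T$ costs at most two short queries and $O(1)$ further time per level. It remains to provide the names and the short queries.

\section{Path-Path LCE}
\label{sec:pp}
Our first application of the recursion is the following.

\begin{theorem}\label{thm:pp}
Path-path LCE queries in a tree with $n$ nodes can be answered in $O(\log^* n)$ time, using $O(n)$ space and $O(n)$ deterministic construction time.
\end{theorem}

Short queries are handled by doubling.

\begin{lemma}\label{lem:shortpp}
Let $F$ be a forest with $m$ nodes and let $t\ge2$ be a power of two. In $O(m\log t)$ time and space we can name the paths of length $t$ and build a structure that answers path-path queries of length at most $t$ in $O(1)$ time.
\end{lemma}

\begin{proof}
We build a table for each $h=1,2,4,\ldots,t$. Table $h$ lists the distinct strings of the paths of length $h$ in lexicographic order, each represented by one path. It stores the rank of every path of length $h$ in this list, and a range minimum structure on the lcps of consecutive entries. It therefore gives the lcp of any two paths of length $h$ in $O(1)$ time.

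Table $h$ also answers a query of any length $\ell\in[h,2h]$. We compare the prefixes of length $h$. If they differ, their lcp is the answer. Otherwise, the answer is $\ell-h$ plus the lcp of the suffixes of length $h$.

Table $1$ is obtained by sorting the labels. To obtain table $2h$, we radix sort the paths of length $2h$ by the ranks of their two halves, and compute the lcps of consecutive entries by queries to table $h$. Each table takes $O(m)$ time, and the ranks in table $t$ serve as names.
\end{proof}

We use Lemma~\ref{lem:shortpp} with $t=x_i^2$ on level $i$, and choose
\[
x_0=4,\qquad x_{i+1}=2^{\min(x_i,\lceil\log n\rceil)}.
\]
The minimum only keeps the last parameter within a machine word: once $x_i\ge\lceil\log n\rceil$, we have $x_{i+1}\ge n$ and the recursion stops. There are $O(\log^* n)$ levels, so a query takes $O(\log^* n)$ time. Level $i$ costs $O(n_i\log x_i)$ time and space. For level $0$ this is $O(n)$, and for the other levels \eqref{eq:size} gives
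\[
n_{i+1}\log x_{i+1}\le \frac{2n_i}{x_i}\cdot x_i=2n_i.
\]
Since $\sum_i n_i\le 2n$, the total is $O(n)$, and Theorem~\ref{thm:pp} follows. The proof applies without change to forests.

\section{Path-Tree LCE}
\label{sec:pt}
We next run the same recursion with a different structure for short queries.

\begin{theorem}\label{thm:pt}
Path-tree LCE queries in a tree with $n$ nodes can be answered in $O((\log\log n)^2)$ time, using $O(n)$ space and $O(n)$ deterministic construction time.
\end{theorem}

This time we simply store all short paths.

\begin{lemma}\label{lem:shortpt}
Let $F$ be a forest with $m$ nodes and let $t\ge2$ be a power of two with $mt=O(n)$. In $O(mt)$ time and space we can name the paths of length $t$ and build a structure that answers path-tree queries of length at most $t$ in $O(\log\log n)$ time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:shortpp}, which provides the names. Then build the trie of the strings of all paths of length at most $t$, one depth at a time. Each depth takes $O(m)$ time: we radix sort the paths of that length by the trie node of the path without its last edge, and by the label of that edge. A preorder traversal of the trie gives every such path a lexicographic rank, which we store. It also gives, for every node $v$, the sorted list of the ranks of these paths that start at $v$, including the empty path. We build a predecessor structure on each list. The lists have total size $O(mt)$.

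The answer to a query $(P,v)$ with $|P|\le t$ is a path on the list of $v$, so its length is the largest lcp of $P$ with a path on that list. We search the list for the rank of $P$, compare $P$ with its predecessor and its successor (if any) by Lemma~\ref{lem:shortpp}, and return the longer match.
\end{proof}

We use Lemma~\ref{lem:shortpt} with $t=x_i^2$ on level $i$, and choose $x_i=2^{k_i}$, where
\[
k_0=4,\qquad k_{i+1}=\lfloor 3k_i/2\rfloor-1.
\]
Then $x_{i+1}^2\le x_i^3/4$, so \eqref{eq:size} gives $n_{i+1}x_{i+1}^2\le n_ix_i^2/2$. The costs $O(n_ix_i^2)$ of the levels thus sum to $O(n)$. Moreover, $k_{i+1}-3\ge\frac32(k_i-3)$, so there are $O(\log\log n)$ levels. A query spends $O(\log\log n)$ time on each, and Theorem~\ref{thm:pt} follows.

\subsection{Matching the Lower Bound}
\label{sec:opt}
The proofs of the two theorems of~\cite{BGGLW} are now complete. We go on to show that a single predecessor search per query is enough.

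\begin{theorem}\label{thm:opt}
Path-tree LCE queries in a tree with $n$ nodes can be answered in $O(\log\log n)$ worst-case time, using $O(n)$ space and $O(n)$ expected construction time.
\end{theorem}

We contract until a polylogarithmic overhead is affordable, and then use the next lemma.

\begin{lemma}\label{lem:heavy}
For a forest with $m\le n$ nodes, a structure of size $O(m\log n)$ that answers path-tree queries in $O(\log\log n)$ time can be built in $O(m\log^3 n)$ expected time.
\end{lemma}

\begin{proof}
For every inner node, call one child with a largest subtree \emph{heavy}. All other nodes, including the roots, are \emph{light}. The subtree size at least doubles from a light child to its parent, so a node has $O(\log n)$ light ancestors. Every node stores the leaf reached by following heavy children from it.

Call a path \emph{canonical} if its length is a power of two or if it starts at a light node. There are $O(m\log n)$ canonical paths. We sort them lexicographically in $O(m\log^3 n)$ time, using Theorem~\ref{thm:pp} for the comparisons, and give equal ranks to matching paths. The rank of a path whose length is a power of two is stored at its bottom node. Every node keeps the canonical paths that start there, keyed by rank, in a perfect hash table and in a predecessor structure.

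We can now \emph{test} in $O(1)$ time whether a nonempty path $R$ matches a path from a node $v$, and if so find that path. Let $g$ be the power of two with $g\le|R|<2g$. Look up $R[0,g]$ at $v$, take the node at distance $|R|-g$ from $v$ on the path found, and look up $R[|R|-g,|R|]$ at that node. The test succeeds exactly when both lookups do. For an empty path it always succeeds.

Consider a query $(P,v)$ with $|P|=\ell$, and let $a$ be the unknown length of the answer. We first test $P$ itself, so we may assume that $a<\ell$. We then take three steps.
\begin{enumerate}
\item Find the smallest power of two $h$ such that $P[0,s]$ passes the test at $v$, where $s=\max(0,\ell-2h+1)$. Binary search over the exponent needs $O(\log\log n)$ tests. We have $a\le\ell-h$, because either $h=1$ or the test for $h/2$ failed. Therefore $s\le a\le\ell-h<s+h$, and so
\begin{equation}\label{eq:window}
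a<p+h\le\ell\qquad\text{for every } p\in[s,a].
\end{equation}
\item From the node reached by $P[0,s]$, follow heavy children for as long as they match $P$. This is one path-path query. Then test the next edge of $P$. If the test fails, we are done. Otherwise it leads to a light node $z$, and we have matched $P[0,p]$ for some $p\in[s,a]$.
\item By \eqref{eq:window}, the path $W=P[p,p+h]$ exists and contains the rest of the match, so it remains to compute $\LCEPT(W,z)$. Both $W$ and all paths from $z$ are canonical. As in Lemma~\ref{lem:shortpt}, one predecessor search at $z$ and two path-path queries give the answer.
\end{enumerate}
The total time is $O(\log\log n+\log^* n)=O(\log\log n)$.
\end{proof}

To prove Theorem~\ref{thm:opt}, run the recursion of Section~\ref{sec:contract} with $x_i=4$ for all $i$. Lemma~\ref{lem:shortpp} provides the names. A short query has length at most $16$, and we answer it edge by edge in $O(1)$ time, keeping the children of each node in a perfect hash table. Level $i$ thus costs $O(n_i)$ space and expected time. If the recursion has not stopped after $\lceil3\log\log n\rceil$ contractions, then by \eqref{eq:size} the current forest has at most $n/\log^3 n$ nodes, and we apply Lemma~\ref{lem:heavy} to it instead of continuing. The total space and expected construction time are $O(n)$. A query spends $O(1)$ time on each of $O(\log\log n)$ levels, and $O(\log\log n)$ time in the last forest.

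\begin{thebibliography}{99}

\bibitem{BFC00}
M.~A. Bender and M.~Farach-Colton.
\newblock The LCA problem revisited.
\newblock In \emph{Proc. LATIN}, pages 88--94, 2000.

\bibitem{BFC04}
M.~A. Bender and M.~Farach-Colton.
\newblock The level ancestor problem simplified.
\newblock \emph{Theoret. Comput. Sci.}, 321(1):5--12, 2004.

\bibitem{BGGLW}
P.~Bille, P.~Gawrychowski, I.~L. G{\o}rtz, G.~M. Landau, and O.~Weimann.
\newblock Longest common extensions in trees.
\newblock \emph{Theoret. Comput. Sci.}, 638:98--107, 2016. Numbering follows arXiv:1412.1254.

\bibitem{BK}
S.~Burkhardt and J.~K{\"a}rkk{\"a}inen.
\newblock Fast lightweight suffix array construction and checking.
\newblock In \emph{Proc. CPM}, pages 55--69, 2003.

\bibitem{CGL}
R.~Cole, L.-A. Gottlieb, and M.~Lewenstein.
\newblock Dictionary matching and indexing with errors and don't cares.
\newblock In \emph{Proc. STOC}, pages 91--100, 2004.

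\bibitem{FLMM}
P.~Ferragina, F.~Luccio, G.~Manzini, and S.~Muthukrishnan.
\newblock Compressing and indexing labeled trees, with applications.
\newblock \emph{J. ACM}, 57(1), 2009.

\bibitem{FG}
J.~Fischer and P.~Gawrychowski.
\newblock Alphabet-dependent string searching with wexponential search trees.
\newblock In \emph{Proc. CPM}, 2015. Numbering follows arXiv:1302.3347.

\bibitem{FKS}
M.~L. Fredman, J.~Koml{\'o}s, and E.~Szemer{\'e}di.
\newblock Storing a sparse table with $O(1)$ worst case access time.
\newblock \emph{J. ACM}, 31(3):538--544, 1984.

\bibitem{GKRW}
P.~Gawrychowski, T.~Kociumaka, W.~Rytter, and T.~Wale{\'n}.
\newblock Faster longest common extension queries in strings over general alphabets.
\newblock In \emph{Proc. CPM}, 2016. arXiv:1602.00447.

\bibitem{Gusfield}
D.~Gusfield.
\newblock \emph{Algorithms on Strings, Trees, and Sequences}.
\newblock Cambridge University Press, 1997.

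\bibitem{KSB}
J.~K{\"a}rkk{\"a}inen, P.~Sanders, and S.~Burkhardt.
\newblock Linear work suffix array construction.
\newblock \emph{J. ACM}, 53(6):918--936, 2006.

\bibitem{KMR}
R.~M. Karp, R.~E. Miller, and A.~L. Rosenberg.
\newblock Rapid identification of repeated patterns in strings, trees and arrays.
\newblock In \emph{Proc. STOC}, pages 125--136, 1972.

\end{thebibliography}

\end{document}
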